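\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\g{\mathfrak{g}}
\def\O{\mathcal{O}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem*{rem*}{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[A rigid unipotent local system of type $E_8$]
{Nilpotent cones, theta divisors, and a rigid unipotent local system
of type $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a rigid local system on the projective line minus three
points whose monodromy is Zariski dense in $E_8$ and whose three local
monodromies are unipotent, in the classes $4A_1$, $2A_2+2A_1$ and
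$A_4+A_3$. It is not a pullback along any map of degree greater than
one. The corresponding additive problem, which in type $A$ is governed
by quiver varieties, has no solution generating the Lie algebra. We
also show that the theta divisor contains irreducible components of the
global nilpotent cone whose generic point is stable. This obstructs a
natural approach to the tensor product saturation conjecture.
\end{abstract}

\maketitle \thispagestyle{empty}

\tableofcontents

\section*{Introduction}

Let $G$ be a simply connected simple complex group with Lie algebra
$\g$. When $G$ is simply-laced, its tensor product multiplicities count
irreducible components of lagrangian subvarieties of quiver varieties.
The relevant components are those whose generic point is both stable
and costable, and Savage \cite{Sav09} used this description to study
the crystal commutor. A basic open problem is to decide when such a
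component exists. The saturation conjecture of Kapovich and Millson
\cite{KM06} predicts that, for dominant weights whose sum is in the
root lattice, $V_\lambda\otimes V_\mu\otimes V_\nu$ has a nonzero
invariant whenever $V_{N\lambda}\otimes V_{N\mu}\otimes V_{N\nu}$ does
for some $N\ge 1$. It is proved in type $A$ in \cite{KT99} and in type
$D$ in \cite{OAI26}.

In type $A$, this problem is closely tied to the equations
\[
X_1+\dots+X_n=0 \quad\text{and}\quad u_1\cdots u_n=1
\]
for matrices in prescribed conjugacy classes. Deciding when they have
irreducible solutions is the additive, respectively multiplicative,
\emph{Deligne--Simpson problem} (see \cite{Kos04}). The solution spaces
of the additive problem are themselves described by quiver varieties
\cite{CB03}. A solution of the multiplicative problem is a local system
on the projective line minus $n$ points. It is called \emph{rigid} if
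it cannot be deformed without changing the conjugacy classes. Katz
\cite{Kat96} classified the irreducible rigid local systems for $GL_N$.
For $N>1$, none of them has all its local monodromies unipotent.

For the exceptional groups, few rigid local systems with dense
monodromy are known. Dettweiler and Reiter found examples for $G_2$
\cite{DR10,DR14}. For $E_8$, the closest earlier work is that of Yun
\cite{Yun14} and of Guralnick and Malle \cite{GM14}, on the triple
consisting of an involution, a unipotent element of class $4A_1$ and a
regular unipotent element.

Our main result is a new example of a different kind
(Theorem~\ref{thm:main}). \emph{There are unipotent elements
$u_1,u_2,u_3\in E_8(\C)$, in the classes $4A_1$, $2A_2+2A_1$ and
$A_4+A_3$, that satisfy $u_1u_2u_3=1$ and generate a Zariski dense
subgroup. The resulting local system is rigid.} None of its local
monodromies is regular, and it is not obtained from any other local
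system by pullback along a map of degree greater than one. It can be
viewed as a unipotent counterpart of the icosahedral subgroup of $E_8$
with finite centralizer studied by Lusztig \cite{Lus03}.

The method is to write down a stable Higgs bundle and apply nonabelian
Hodge theory. Simpson \cite{Sim91} introduced this way of solving the
Deligne--Simpson problem for $SL_N$. We carry it over to an arbitrary
simple group, where it gives a criterion consisting of linear
inequalities (Theorem~\ref{thm:criterion}). In type $E_8$ these
inequalities admit exactly two rigid solutions.

The example bears on saturation for the following reason, which is
given only as motivation and is not used in any proof. Three weighted
flags determine a Hecke modification of the trivial $G$-bundle on
$\P^1$. In simply-laced type, the equation of the \emph{theta divisor},
the locus of nontrivial bundles, pulls back to a tensor invariant
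(compare \cite{Bel04} for determinantal invariants in type $A$). The
modified bundles carry logarithmic connections, and rescaling these
degenerates the family into the global nilpotent cone. One could
therefore hope to prove saturation by showing that no semistable
component of this cone lies in the theta divisor. We show that this
statement is false for $E_8$ (Corollary~\ref{cor:theta}). We neither
prove nor disprove the saturation conjecture itself.

Section~\ref{sec:prelim} collects what we need about rigidity and Higgs
bundles. Section~\ref{sec:principal} proves the existence criterion for
an arbitrary simple group. In Section~\ref{sec:E8} we construct the
$E_8$ local system and find all rigid examples of type $E_8$ that the
method can produce. Section~\ref{sec:consequences} contains the
applications to the Deligne--Simpson problems and to the nilpotent
cone.


\section{Local systems and Higgs bundles}
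\label{sec:prelim}

This section fixes notation and recalls two standard tools. Let
$T\subseteq B$ be a maximal torus and a Borel subgroup of $G$, and let
$I$ index the simple roots $\alpha_i$. We write $\alpha_i^\vee$,
$\omega_i$ and $\omega_i^\vee$ for the simple coroots, fundamental
weights and fundamental coweights, and set
$\rho^\vee=\sum_i\omega_i^\vee$. Let $f_i$ be a nonzero root vector of
weight $-\alpha_i$. For $J\subseteq I$, let $C_J$ be the conjugacy
class of $\exp(\sum_{i\in J}f_i)$. Its Bala--Carter label is the type
of the subdiagram $J$.

\subsection{Rigid tuples}

Let $C_1,\dots,C_n$ be conjugacy classes of $G$ and define
\[
\mathcal{S}(C_1,\dots,C_n)=\{(u_1,\dots,u_n)\in C_1\times\dots\times
C_n\ |\ u_1\cdots u_n=1\}.
\]
For a point $u$ of this variety, let $\Gamma_u$ be the group generated
by $u_1,\dots,u_n$. The following lemma is well known.

\begin{lem}\label{lem:smooth}
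Suppose that $\g^{\Gamma_u}=0$. Then the product map
$C_1\times\dots\times C_n\to G$ is smooth at $u$. In particular,
$\mathcal{S}(C_1,\dots,C_n)$ is smooth at $u$, of dimension
$\sum_j\dim C_j-\dim G$.
\end{lem}

\begin{proof}
Let $v_j=(u_1\cdots u_{j-1})u_j(u_1\cdots u_{j-1})^{-1}$. The image of
the differential is $\sum_j(1-\Ad v_j)\g$. Its orthogonal complement
for the Killing form consists of the vectors fixed by every $v_j$. The
$v_j$ generate $\Gamma_u$, so this complement is zero.
\end{proof}

\begin{defin}
A point $u$ with $\g^{\Gamma_u}=0$, or the local system it defines, is
\emph{rigid} if $\sum_j\dim C_j=2\dim G$.
\end{defin}

By Lemma~\ref{lem:smooth}, this holds exactly when the $G$-orbit of $u$
is open in $\mathcal{S}(C_1,\dots,C_n)$. The condition is also known as
\emph{cohomological rigidity}.

Unipotent tuples acting irreducibly on $\C^N$, $N>1$, are never rigid
in $SL_N$. Indeed, if $r_j$ is the rank of $u_j-1$, then
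$\dim C_j\ge Nr_j$, while Scott's inequality \cite{Sco77} gives
$\sum_j r_j\ge 2N$. Hence $\sum_j\dim C_j\ge 2N^2>2\dim SL_N$.

\subsection{Higgs bundles}

Fix distinct points $z_1,\dots,z_n\in\P^1$, with $n\ge 3$. Let $D$ be
their sum, $U$ their complement and $K$ the canonical bundle, so that
$K(D)\cong\O(n-2)$.

\begin{defin}
A \emph{Higgs bundle} is a principal $G$-bundle $E$ on $\P^1$ together
with a section $\phi$ of $\ad E\otimes K(D)$. It is \emph{stable} if
$\deg\ad E_P<0$ for every reduction $E_P$ of $E$ to a maximal parabolic
subgroup such that $\phi$ is a section of $\ad E_P\otimes K(D)$.
\end{defin}

We use the tame nonabelian Hodge correspondence only in the case where
all parabolic weights and all eigenvalues of the residues are zero. It
is due to Simpson for vector bundles, and to Biquard,
Garc\'ia-Prada and Mundet i Riera for principal bundles.

\begin{theo}[{\cite{Sim90,BGM20}}]\label{thm:NAH}
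Let $(E,\phi)$ be a stable Higgs bundle whose residues
$N_j=\Res_{z_j}\phi$ are nilpotent. Then the smooth bundle underlying
$E|_U$ has a flat connection with the following properties.
\begin{enumerate}
\item The Zariski closure of its monodromy group is reductive.
\item Its monodromy around $z_j$ is conjugate to $\exp N_j$.
\item For every representation $V$ of $G$, the flat sections of
$E(V)|_U$ are the restrictions of the holomorphic sections of $E(V)$
annihilated by $\phi$.
\end{enumerate}
\end{theo}


\section{Principal Higgs bundles}
\label{sec:principal}

We now describe a class of Higgs bundles whose stability and residues
can be read from the Dynkin diagram.

\subsection{Construction and stability}

For an element $\xi$ of the coroot lattice, let $\O(\xi)$ be the
$T$-bundle on $\P^1$ whose line bundle associated to a character $\chi$
is $\O(\langle\chi,\xi\rangle)$. Let $E_\xi$ be the induced $G$-bundle.
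Then
\[
\ad E_\xi=(\mathfrak{t}\otimes\O)\oplus
\bigoplus_\alpha\O(\langle\alpha,\xi\rangle),
\]
where the sum is over all roots. The summand of $\ad E_\xi\otimes K(D)$
belonging to $-\alpha_i$ has degree
\begin{equation}\label{eq:degree}
d_i=n-2-\langle\alpha_i,\xi\rangle.
\end{equation}

\begin{defin}
A Higgs bundle is \emph{principal} if it has the form
$(E_\xi,\sum_{i\in I}\phi_i)$, where each $\phi_i$ is a nonzero section
of the summand belonging to $-\alpha_i$.
\end{defin}

For such a Higgs bundle, put $J_j=\{i\in I\ |\ \phi_i(z_j)\ne 0\}$. The
residue at $z_j$ is a linear combination of the $f_i$, $i\in J_j$, with
nonzero coefficients. Its exponential therefore lies in $C_{J_j}$. Away
from $D$ and the zeros of the $\phi_i$, the value of $\phi$ is a
regular nilpotent element.

\begin{prop}\label{prop:stable}
A principal Higgs bundle $(E_\xi,\phi)$ is stable if and only if
$\langle\omega_i,\xi\rangle>0$ for all $i\in I$.
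\end{prop}

\begin{proof}
Let $E_P$ be a reduction to a maximal parabolic subgroup that is
compatible with $\phi$, and let $z$ be a point where $\phi(z)$ is
regular nilpotent. A nilpotent element of a parabolic subalgebra lies
in one of its Borel subalgebras. A regular nilpotent element lies in
only one Borel subalgebra of $\g$, which for $\phi(z)$ is the negative
one. Hence the fiber of $\ad E_P$ at $z$ contains the negative Borel
subalgebra.

It follows that $\ad E_P$ agrees generically with the subbundle
$\mathfrak{p}_i^-$ defined by one of the standard negative maximal
parabolic subalgebras. Two subbundles that agree generically are equal.
Conversely, each $\mathfrak{p}_i^-$ is compatible with $\phi$.

The sum of the positive roots whose support contains $\alpha_i$ equals
$c_i\omega_i$ for some $c_i>0$. Thus
$\deg\mathfrak{p}_i^-=-c_i\langle\omega_i,\xi\rangle$, which proves the
proposition.
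\end{proof}

\subsection{The monodromy group}

\begin{prop}\label{prop:monodromy}
Let $(E_\xi,\phi)$ be a stable principal Higgs bundle and let $H$ be
the Zariski closure of the monodromy group given by
Theorem~\ref{thm:NAH}. Then the Lie algebra $\mathfrak{h}$ of $H$
contains a principal $\mathfrak{sl}_2$, and so $\g^H=0$. If $G$ has
type $E_8$ and some $J_j$ is neither empty nor all of $I$, then $H=G$.
\end{prop}

\begin{proof}
Take as base point a point $z\in U$ where $\phi(z)$ is regular
nilpotent. Since $H$ is reductive, $G/H$ is affine, and so $H$ is the
stabilizer of a vector $v$ in some representation $V$ of $G$. This
vector extends to a flat section of $E_\xi(V)|_U$. By
Theorem~\ref{thm:NAH}(3) we have $\phi(z)v=0$, that is,
$\phi(z)\in\mathfrak{h}$. The Jacobson--Morozov theorem for $H$ now
gives a principal $\mathfrak{sl}_2$ in $\mathfrak{h}$. Such a
subalgebra has zero centralizer in $\g$.

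By Dynkin's classification \cite{Dyn52}, the only subalgebras of $E_8$
containing a principal $\mathfrak{sl}_2$ are that $\mathfrak{sl}_2$ and
$\g$. Unipotent elements of $H$ lie in its identity component. So if
$\mathfrak{h}\ne\g$, every unipotent element of $H$ is trivial or
regular. This is impossible when $H$ meets a class $C_{J_j}$ with
$\emptyset\ne J_j\ne I$.
\end{proof}

\subsection{An existence criterion}

\begin{theo}\label{thm:criterion}
Let $J_1,\dots,J_n\subseteq I$. Suppose that, for some dominant
coweight $\kappa$, the element
\begin{equation}\label{eq:xi}
\xi=(n-2)\rho^\vee-\sum_{j=1}^n\sum_{i\notin J_j}\omega_i^\vee-\kappa
\end{equation}
lies in $\sum_{i\in I}\Z_{>0}\,\alpha_i^\vee$. Then there is a point
$u\in\mathcal{S}(C_{J_1},\dots,C_{J_n})$ such that the Zariski closure
of $\Gamma_u$ is reductive and its Lie algebra contains a principal
$\mathfrak{sl}_2$.
\end{theo}

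\begin{proof}
By \eqref{eq:degree} and \eqref{eq:xi},
\[
d_i=\#\{j\ |\ i\notin J_j\}+\langle\alpha_i,\kappa\rangle.
\]
We can therefore choose a section $\phi_i$ of $\O(d_i)$ that has a
simple zero at each $z_j$ with $i\notin J_j$ and whose other zeros lie
in $U$. This defines a principal Higgs bundle with the prescribed sets
$J_j$. It is stable by Proposition~\ref{prop:stable}. Now apply
Theorem~\ref{thm:NAH} and Proposition~\ref{prop:monodromy}.
\end{proof}


\section{Rigid local systems of type $E_8$}
\label{sec:E8}

For the rest of the paper, $G$ has type $E_8$ and we identify roots
with coroots. We number the nodes as in Bourbaki, so that
$1,3,4,5,6,7,8$ form a chain and $2$ is joined to $4$. The dimensions
of unipotent classes are taken from \cite[\S 8.4]{CM93}.

\subsection{The main theorem}

Consider the following three subsets of $I$.
\begin{equation}\label{eq:triple}
\begin{array}{l|c|c}
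J & C_J & \dim C_J\\ \hline
J_{(2)}=I\setminus\{1,4,6,8\} & 4A_1 & 128\\
J_{(3)}=I\setminus\{4,7\} & 2A_2+2A_1 & 168\\
J_{(5)}=I\setminus\{5\} & A_4+A_3 & 200
\end{array}
\end{equation}

\begin{theo}\label{thm:main}
There are unipotent elements $u_1,u_2,u_3\in E_8(\C)$, in the classes
$4A_1$, $2A_2+2A_1$ and $A_4+A_3$ respectively, such that
$u_1u_2u_3=1$ and $\Gamma_u$ is Zariski dense. The corresponding local
system is rigid. It is not the pullback of a $G$-local system along a
map $\P^1\to\P^1$ of degree greater than one, even after finitely many
points are removed.
\end{theo}

\begin{proof}
Take $n=3$, $\kappa=0$ and the subsets \eqref{eq:triple}. Then
\eqref{eq:xi} reads
\[
\xi=\rho-(\omega_1+\omega_4+\omega_6+\omega_8)-(\omega_4+\omega_7)
-\omega_5=\omega_2+\omega_3-\omega_4.
\]
We claim that
\begin{equation}\label{eq:root}
\xi=2\alpha_1+3\alpha_2+4\alpha_3+5\alpha_4+4\alpha_5+3\alpha_6
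+2\alpha_7+\alpha_8.
\end{equation}
Indeed, the pairings of the right side with $\alpha_1,\dots,\alpha_8$
are
\[
4-4,\quad 6-5,\quad 8-7,\quad 10-11,\quad 8-8,\quad 6-6,\quad 4-4,
\quad 2-2,
\]
that is, $0,1,1,-1,0,0,0,0$. All coefficients in \eqref{eq:root} are
positive, so Theorem~\ref{thm:criterion} provides a triple $u$ in the
required classes. It generates a dense subgroup by
Proposition~\ref{prop:monodromy}. It is rigid because
\[
128+168+200=496=2\dim G.
\]

Suppose that the local system is generically the pullback of a local
system $\mathbb{W}$ along a map $f$ of degree $d$. The local monodromy
at a point $z$ is a positive power of the local monodromy of
$\mathbb{W}$ at $f(z)$, and a unipotent element is conjugate to each of
its positive powers. Hence the monodromy of $\mathbb{W}$ at $f(z_j)$
has unipotent part conjugate to $u_j$, and the same holds for our local
system at every point of $f^{-1}(f(z_j))$. The three classes are
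nontrivial and distinct, so this fiber consists of $z_j$ alone. Thus
$f$ is totally ramified at three points. The Riemann--Hurwitz formula
gives $3(d-1)\le 2d-2$, and so $d=1$.
\end{proof}

\begin{rem*}
The centralizers of $u_1,u_2,u_3$ have dimensions $120$, $80$ and $48$.
These are also the dimensions of the centralizers of elements of orders
$2$, $3$ and $5$ in the icosahedral subgroup of \cite{Lus03}, which
have types $D_8$, $A_8$ and $2A_4$. This accounts for the labels in
\eqref{eq:triple}.
\end{rem*}

\subsection{Classification of the principal examples}

Let $\theta=\sum_i a_i\alpha_i$ be the highest root, so that
$\theta=\omega_8$ and
\[
(a_1,\dots,a_8)=(2,3,4,6,5,4,3,2),\qquad \textstyle\sum_i a_i=29.
\]
For $J\subseteq I$, put $a(J)=\sum_{i\notin J}a_i$.

\begin{lem}\label{lem:table}
For every nonempty $J\subseteq I$ we have $\dim C_J+8a(J)\ge 240$.
Equality holds exactly for $I$, $J_{(5)}$, $J_{(3)}$ and $J_{(2)}$,
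where $a(J)$ is $0$, $5$, $9$ and $14$ respectively.
\end{lem}

\begin{proof}
There are forty types of nonempty subdiagram. For each type, the table
gives $\dim C_J$ and the least value of $a(J)$, which is read off from
the Dynkin diagram.
{\footnotesize
\[
\begin{array}{lrr|lrr|lrr}
A_1&58&23 & A_3+2A_1&174&10 & A_5+A_1&202&6\\
2A_1&92&19 & A_3+A_2&178&9 & D_5+A_1&208&5\\
3A_1&112&17 & A_4&180&10 & A_6&210&5\\
A_2&114&18 & A_3+A_2+A_1&182&8 & A_6+A_1&212&4\\
4A_1&128&14 & D_4+A_1&184&8 & D_5+A_2&214&4\\
A_2+A_1&136&15 & A_4+A_1&188&8 & E_6&216&5\\
A_2+2A_1&146&13 & 2A_3&188&7 & D_6&216&4\\
A_3&148&14 & A_4+2A_1&192&7 & A_7&218&3\\
A_2+3A_1&154&11 & A_4+A_2&194&7 & E_6+A_1&222&3\\
2A_2&156&12 & A_5&196&7 & D_7&226&2\\
2A_2+A_1&162&11 & A_4+A_2+A_1&196&6 & E_7&232&2\\
A_3+A_1&164&11 & D_4+A_2&198&6 & E_8&240&0\\
D_4&168&11 & D_5&200&7 & & &\\
2A_2+2A_1&168&9 & A_4+A_3&200&5 & & &
\end{array}
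\]
}
The inequality holds in every case. It is an equality only for the
types $4A_1$, $2A_2+2A_1$, $A_4+A_3$ and $E_8$. For each of these four
types, the least value is attained by a single subset, the one named in
the statement.
\end{proof}

\begin{prop}
Let $n\ge 3$. A stable principal Higgs bundle of type $E_8$ with
nonzero residues gives a rigid local system if and only if $n=3$ and,
up to order, $(J_1,J_2,J_3)$ is
\[
(J_{(2)},J_{(3)},J_{(5)})\quad\text{or}\quad (J_{(2)},J_{(2)},I).
\]
Both cases occur.
\end{prop}

\begin{proof}
The section $\phi_i$ vanishes at no more than $d_i$ of the points
$z_j$. Multiply this inequality by $a_i$ and sum over $i$. Using
\eqref{eq:degree} and Proposition~\ref{prop:stable}, we get
\[
\sum_j a(J_j)\le 29(n-2)-\langle\omega_8,\xi\rangle\le 29(n-2)-1.
\]
Lemma~\ref{lem:table} then gives
\[
\sum_j\dim C_{J_j}\ge 240n-8\sum_j a(J_j)\ge 8n+472.
\]
So the left side equals $496$ exactly when $n=3$, each $J_j$ is an
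equality case of the lemma, and $\sum_j a(J_j)=28$. The only ways to
write $28$ as a sum of three elements of $\{0,5,9,14\}$ are $14+9+5$
and $14+14+0$.

The first case occurs by the proof of Theorem~\ref{thm:main}. In the
second, \eqref{eq:xi} with $\kappa=0$ gives
\[
\xi=2\alpha_1+4\alpha_2+5\alpha_3+7\alpha_4+6\alpha_5+4\alpha_6
+3\alpha_7+\alpha_8,
\]
and the construction of Theorem~\ref{thm:criterion} applies.
\end{proof}

We claim no novelty for the second triple of classes. It is obtained
from the triple of \cite{Yun14,GM14} by pulling back along the double
cover branched at the involution and at the regular unipotent element.


\section{Applications}
\label{sec:consequences}

In this section $C_1,C_2,C_3$ are the classes of \eqref{eq:triple}, $u$
is the triple of Theorem~\ref{thm:main}, and $(E_\xi,\phi)$ is the
Higgs bundle from which it was constructed.

\subsection{The Deligne--Simpson problems}

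\begin{cor}
Let $C_1',C_2',C_3'$ be unipotent classes of $E_8$ with
$C_j\subseteq\overline{C_j'}$ for each $j$. Then
$\mathcal{S}(C_1',C_2',C_3')$ contains a triple generating a Zariski
dense subgroup.
\end{cor}

\begin{proof}
For $v\in G^3$, define $m_v:G^3\to G$ by
\[
m_v(g)=(g_1v_1g_1^{-1})(g_2v_2g_2^{-1})(g_3v_3g_3^{-1}).
\]
By Lemma~\ref{lem:smooth}, $m_u$ is a submersion at the identity. By
the implicit function theorem, for $v$ close to $u$ the equation
$m_v(g)=1$ has a solution close to the identity. Taking $v_j\in C_j'$,
we obtain points $u'\in\mathcal{S}(C_1',C_2',C_3')$ arbitrarily close
to $u$.

Acting irreducibly on $\g$ is an open condition on triples, so we may
assume that $\Gamma_{u'}$ does so. The Lie algebra of its Zariski
closure is a $\Gamma_{u'}$-stable subspace of $\g$. It is nonzero,
because $u_1'$ is a nontrivial unipotent element, and so it equals
$\g$.
\end{proof}

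The additive problem for the same three classes behaves differently.

\begin{prop}
There are no nilpotent elements $X_1,X_2,X_3\in\g$ with
$\exp X_j\in C_j$ that have sum zero and generate $\g$. In particular,
$u$ is not the monodromy of a logarithmic connection on the trivial
bundle with nilpotent residues at $z_1,z_2,z_3$ and no other poles.
\end{prop}

\begin{proof}
Suppose that $X=(X_1,X_2,X_3)$ is such a triple. Let $\mathcal{A}$ be
the variety of triples with sum zero in the same three adjoint orbits.
The centralizer of $X$ in $\g$ is zero, so $\sum_j[\g,X_j]=\g$. Hence
$\mathcal{A}$ is smooth at $X$, of dimension $496-248=\dim G$, and the
orbit $G\cdot X$ is open in $\mathcal{A}$. This orbit is also closed in
$\g^3$, since the $X_j$ generate a reductive algebraic subalgebra
\cite{Ric88}.

Nilpotent orbits are stable under scaling. So the connected set
$\{tX\ |\ t\in\C^*\}$ lies in $\mathcal{A}$, and therefore in
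$G\cdot X$. Letting $t\to 0$ gives $0\in G\cdot X$, a contradiction.

A connection as in the second statement would have residues with sum
zero whose exponentials lie in the classes $C_j$. Its monodromy lies in
every algebraic subgroup whose Lie algebra contains the residues. So
the Lie algebra generated by the residues has algebraic hull $\g$. A
Lie algebra and its algebraic hull have the same derived algebra, so
the residues generate $\g$. This contradicts the first statement.
\end{proof}

\subsection{The global nilpotent cone}

Let $\mathcal{B}$ be the stack of $G$-bundles on $\P^1$ with a
reduction to a Borel subgroup at each of $z_1,z_2,z_3$. It is smooth of
dimension $3\cdot 120-248=112$. A point of $T^*\mathcal{B}$ is a Higgs
bundle together with, for each $j$, a Borel subalgebra of the fiber at
$z_j$ whose nilradical contains the residue. The \emph{global nilpotent
cone} $\mathcal{N}\subseteq T^*\mathcal{B}$ is the locus where the
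Higgs field is nilpotent. It is isotropic, and so has dimension at most
$112$ \cite{BKV19}. Let $\Theta\subseteq T^*\mathcal{B}$ be the theta
divisor, that is, the closed locus where the underlying $G$-bundle is
nontrivial.

\begin{cor}\label{cor:theta}
For $G$ of type $E_8$, there are irreducible components of
$\mathcal{N}$ that are contained in $\Theta$ and whose generic Higgs
bundle is stable.
\end{cor}

\begin{proof}
The points of $\mathcal{N}$ lying over $(E_\xi,\phi)$ are parametrized
by the product of the Springer fibers of its three residues. The $j$th
Springer fiber has pure dimension $120-\frac12\dim C_j$, so the product
has pure dimension
\[
56+36+20=112.
\]
The Lie algebra of the automorphism group of $(E_\xi,\phi)$ consists of
the sections of $\ad E_\xi$ commuting with $\phi$. It is zero by
Theorem~\ref{thm:NAH}(3) and Proposition~\ref{prop:monodromy}, so this
group is finite.

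Hence each irreducible component of the product has an image of
dimension $112$ in $\mathcal{N}$, and the closure of this image is an
irreducible component of $\mathcal{N}$. Its generic Higgs bundle is
$(E_\xi,\phi)$, which is stable. Since $\xi\ne 0$, the bundle $E_\xi$
is nontrivial, and so the component is contained in $\Theta$.
\end{proof}


\begin{thebibliography}{BGM20}

\bibitem[BKV19]{BKV19}
D.~Baraglia, M.~Kamgarpour and R.~Varma.
Complete integrability of the parahoric Hitchin system.
\emph{Int. Math. Res. Not.}, 2019.

\bibitem[Bel04]{Bel04}
P.~Belkale.
Invariant theory of $GL(n)$ and intersection theory of Grassmannians.
\emph{Int. Math. Res. Not.}, 2004.

\bibitem[BGM20]{BGM20}
O.~Biquard, O.~Garc\'ia-Prada and I.~Mundet i Riera.
Parabolic Higgs bundles and representations of the fundamental group of
a punctured surface into a real group.
\emph{Adv. Math.}, 372, 2020.

\bibitem[CM93]{CM93}
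D.~Collingwood and W.~McGovern.
\emph{Nilpotent orbits in semisimple Lie algebras}.
Van Nostrand Reinhold, 1993.

\bibitem[CB03]{CB03}
W.~Crawley-Boevey.
On matrices in prescribed conjugacy classes with no common invariant
subspace and sum zero.
\emph{Duke Math. J.}, 118, 2003.

\bibitem[DR10]{DR10}
M.~Dettweiler and S.~Reiter.
Rigid local systems and motives of type $G_2$.
\emph{Compos. Math.}, 146, 2010.

\bibitem[DR14]{DR14}
M.~Dettweiler and S.~Reiter.
The classification of orthogonally rigid $G_2$-local systems and
related differential operators.
\emph{Trans. Amer. Math. Soc.}, 366, 2014.

\bibitem[Dyn52]{Dyn52}
E.~B. Dynkin.
Semisimple subalgebras of semisimple Lie algebras.
\emph{Mat. Sbornik N.S.}, 30(72), 1952.

\bibitem[GM14]{GM14}
R.~Guralnick and G.~Malle.
Rational rigidity for $E_8(p)$.
\emph{Compos. Math.}, 150, 2014.

\bibitem[KM06]{KM06}
M.~Kapovich and J.~Millson.
Structure of the tensor product semigroup.
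\emph{Asian J. Math.}, 10, 2006.

\bibitem[Kat96]{Kat96}
N.~Katz.
\emph{Rigid local systems}.
Annals of Mathematics Studies 139, Princeton University Press, 1996.

\bibitem[KT99]{KT99}
A.~Knutson and T.~Tao.
The honeycomb model of $GL_n(\C)$ tensor products I: proof of the
saturation conjecture.
\emph{J. Amer. Math. Soc.}, 12, 1999.

\bibitem[Kos04]{Kos04}
V.~Kostov.
The Deligne--Simpson problem, a survey.
\emph{J. Algebra}, 281, 2004.

\bibitem[Lus03]{Lus03}
G.~Lusztig.
Homomorphisms of the alternating group $\mathcal{A}_5$ into reductive
groups.
\emph{J. Algebra}, 260, 2003.

\bibitem[OAI26]{OAI26}
OpenAI.
Tensor saturation for even spin groups.
Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Ric88]{Ric88}
R.~W. Richardson.
Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups.
\emph{Duke Math. J.}, 57, 1988.

\bibitem[Sav09]{Sav09}
A.~Savage.
Crystals, quiver varieties, and coboundary categories for Kac-Moody
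algebras.
\emph{Adv. Math.}, 221, 2009.

\bibitem[Sco77]{Sco77}
L.~Scott.
Matrices and cohomology.
\emph{Ann. of Math.}, 105, 1977.

\bibitem[Sim90]{Sim90}
C.~Simpson.
Harmonic bundles on noncompact curves.
\emph{J. Amer. Math. Soc.}, 3, 1990.

\bibitem[Sim91]{Sim91}
C.~Simpson.
Products of matrices.
In \emph{Differential geometry, global analysis, and topology},
CMS Conf. Proc. 12, 1991.

\bibitem[Yun14]{Yun14}
Z.~Yun.
Motives with exceptional Galois groups and the inverse Galois problem.
\emph{Invent. Math.}, 196, 2014.

\end{thebibliography}

\end{document}
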